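\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\wH}{\widetilde H}
\newcommand{\wU}{\widetilde U}

\begin{document}

\title[A Short Proof of the Wall Criterion]{Directional Ergodicity and Weak Mixing:\\ A Short Proof of the Wall Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a measure preserving $\Z^d$- or $\R^d$-action $T$ and a subspace $L\subseteq\R^d$, Robinson, Rosenblatt and \c Sahin showed that ergodicity and weak mixing in the direction $L$ are decided by the spectral measure of the walls perpendicular to $L$, and that the two properties agree when $T$ is weak mixing. We prove this in about a page, using only the spectral theorem and Fourier series. The Koopman representation of a $\Z^d$-action always extends to $\R^d$, and the extension gives a formula for all directional eigenfunctions of the unit suspension. We also give short proofs of the accompanying results on embeddings, on the possible sets of non-ergodic directions, on strong mixing and on genericity.
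\end{abstract}

\maketitle

\section{Introduction}

Milnor's work on directional entropy \cite{Mil} showed that a $\Z^d$-action can be studied along a subspace $L\subseteq\R^d$ even when $L$ contains no nonzero lattice point. Boyle and Lind \cite{BL} developed this point of view for expansiveness. Robinson, Rosenblatt and \c Sahin \cite{RRS} developed it for ergodicity and weak mixing, building on the work of Pugh and Shub \cite{PS} on $\R^d$-actions. Their definition restricts the unit suspension to $L$ and disregards the functions of the suspension coordinate alone.

The central theorem about these notions has two parts. The first is the \emph{wall criterion} \cite[Theorems 3.5 and 4.11]{RRS}. It says that $T$ is ergodic in the direction $L$ exactly when its reduced spectral measure vanishes on the image of $L^\perp$ in the dual group, and weak mixing in that direction exactly when it vanishes on all translates of this image. The second says that every ergodic direction of a weak mixing action is a weak mixing direction \cite[Theorem 6.1]{RRS}. We give a short proof of both parts, for all $d$ and all $L$.

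In \cite{RRS} the wall criterion for $\Z^d$ rests on three results: a push-forward formula for the spectral type of a subgroup action, a result of Danilenko and Lema\'nczyk \cite{DL} on induced representations, and the invariance of the spectral type of an ergodic action under translation by eigenvalues. The second part is proved separately for $\R^d$ and $\Z^d$. In the latter case one divides two eigenfunctions of the suspension, controls their zero sets, and selects a suitable fiber. For $d=2$, Liu, Liu and Yu \cite{LLY} and Robinson and \c Sahin \cite{RS} have recently matched the suspension definitions with definitions by lattice strips; \cite{RS} quotes both parts from \cite{RRS}.

Our starting point is that, although $T$ need not embed in an $\R^d$-action, its Koopman representation always extends to a unitary representation $V$ of $\R^d$. The directional eigenfunctions of the suspension are then the sums of functions $e^{2\pi i k\cdot s}V^sf$, with $k\in\Z^d$ and $f$ a suitable directional eigenvector of $V$. This one formula replaces the three results above and removes the hypothesis of ergodicity. Since each $V^s$ is unitary, these functions have the same inner products on every fiber. The second part therefore reduces to the equality case of the Cauchy--Schwarz inequality, for both groups at once.

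The tools are classical. Zimmer \cite{Zim} observed that inducing a restricted action gives its product with a rotation; see \cite[Proposition 1.2]{DL}, and compare the factor map in \cite[Lemma 4.14]{RRS}. Our Lemma~\ref{l:split} is the unitary form of this fact, familiar from Mackey's theory of induced representations and from Floquet--Bloch theory. Comparing an eigenfunction with its translates is the usual way to exploit ergodicity, and it is also the idea behind \cite[Theorem 6.1]{RRS}. What we add is the use of $V$ in place of an embedding, and the shorter proofs that result.

Section~\ref{s:def} gives the definitions. Section~\ref{s:main} proves the main theorem (Theorem~\ref{t:main}) and applies it to rational directions and embeddings. In Section~\ref{s:struct} we determine the possible sets of ergodic and weak mixing directions, without decomposing measures into walls and without Gaussian actions. Section~\ref{s:more} treats strong mixing and genericity. Statements in \cite{RRS} are numbered as in the version of November 12, 2022.

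\section{Basic definitions}\label{s:def}

\subsection{Actions and spectral measures}
Let $G$ be $\Z^d$ or $\R^d$, and let $T$ be a measurable, measure preserving $G$-action on a Lebesgue probability space $(X,\mu)$. We do not assume that $T$ is free or ergodic. Let $H=L^2_0(X,\mu)$ be the space of functions with mean zero, and let $U^gf=f\circ T^g$ for $f\in H$. The action is \emph{weak mixing} if $U$ has no eigenvector in $H$.

Write $e(r)=e^{2\pi ir}$. Put $\Gamma=\Z^d$ if $G=\Z^d$, and $\Gamma=\{0\}$ if $G=\R^d$. Then $\widehat G=\R^d/\Gamma$, and we let $\pi:\R^d\to\widehat G$ be the quotient map. The spectral theorem \cite[\S4.4]{Fol} provides a projection-valued Borel measure $P$ on $\widehat G$ such that
\[
U^g=\int_{\widehat G} e(g\cdot a)\,dP(a),\qquad g\in G.
\]
The \emph{reduced spectral measure} $\sigma_0^T$ is any finite measure with the same null sets as $P$. The opposite sign convention would reflect $\sigma_0^T$ through $0$, which affects no statement below.

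\subsection{The unit suspension}
For $G=\Z^d$ let $Q=[0,1)^d$, with Lebesgue measure. The \emph{unit suspension} is the $\R^d$-action on $X\times Q$ given by
\[
\widetilde T^t(x,s)=\bigl(T^{\lfloor s+t\rfloor}x,\{s+t\}\bigr),
\]
with integer and fractional parts taken in each coordinate. For $G=\R^d$ let $Q=\{0\}$ and $\widetilde T=T$. In both cases put $\wU^tF=F\circ\widetilde T^t$.

The subspace $\co\subseteq L^2(X\times Q)$ of functions of $s$ alone is $\wU$-invariant. The orthogonal projection onto $\co$ is the \emph{fiber mean} $F\mapsto\int F(x,s)\,d\mu(x)$. Writing $F(s)=F(\cdot,s)$, we have
\[
\wH:=\co^\perp=L^2(Q;H).
\]
A \emph{direction} is a nonzero linear subspace $L\subseteq\R^d$. With $L$ understood, and for $\xi\in\R^d$, let
\[
\wH_\xi=\{F\in\wH:\wU^tF=e(\xi\cdot t)F\text{ for all }t\in L\}.
\]

\begin{dfn}[{\cite[Definitions 3.3 and 4.3]{RRS}}]
The action $T$ is \emph{ergodic in the direction} $L$ if $\wH_0=\{0\}$. It is \emph{weak mixing in the direction} $L$ if $\wH_\xi=\{0\}$ for every $\xi$. The sets of such directions are written $\ce_T$ and $\cw_T$.
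\end{dfn}

Clearly $\cw_T\subseteq\ce_T$, and both properties pass from a direction to any larger one.

\section{Directional properties and the spectral measure}\label{s:main}

\subsection{The main theorem}

\begin{thm}\label{t:main}
Let $T$ be a $\Z^d$- or $\R^d$-action and let $L$ be a direction.
\begin{enumerate}
\item We have $L\in\ce_T$ if and only if $\sigma_0^T(\pi(L^\perp))=0$. We have $L\in\cw_T$ if and only if $\sigma_0^T(\pi(\ell+L^\perp))=0$ for every $\ell\in L$. In particular, $\ce_T$ and $\cw_T$ are spectral invariants of $T$.
\item If $T$ is weak mixing, then $\cw_T=\ce_T$. Otherwise $\cw_T=\emptyset$.
\end{enumerate}
\end{thm}

The proof uses one lemma. An \emph{extension} of $U$ is a strongly continuous unitary representation $V$ of $\R^d$ on $H$ with $V^g=U^g$ for $g\in G$. Given an extension, put
\[
H_\xi=\{f\in H:V^tf=e(\xi\cdot t)f\text{ for all }t\in L\},
\]
and for $k\in\Gamma$ define $J_k:H\to\wH$ by $(J_kf)(s)=e(k\cdot s)V^sf$.

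\begin{lem}\label{l:split}
The maps $J_k$ are isometries, $\wH=\bigoplus_{k\in\Gamma}J_kH$, and $\wU^tJ_k=e(k\cdot t)J_kV^t$ for all $t\in\R^d$. Consequently
\begin{equation}\label{e:eig}
\wH_\xi=\bigoplus_{k\in\Gamma}J_kH_{\xi-k}.
\end{equation}
\end{lem}

\begin{proof}
For $G=\R^d$ we have $V=U$ and $J_0=I$, so let $G=\Z^d$. By Fourier series, $L^2(Q;H)$ is the orthogonal sum of the copies $\{s\mapsto e(k\cdot s)f:f\in H\}$ of $H$. Applying the unitary operator $F(s)\mapsto V^sF(s)$ gives the first two assertions. Next,
\[
(\wU^tJ_kf)(s)=e(k\cdot\{s+t\})\,U^{\lfloor s+t\rfloor}V^{\{s+t\}}f
=e(k\cdot(s+t))\,V^{s+t}f=e(k\cdot t)\,(J_kV^tf)(s).
\]
Hence $\sum_kJ_kf_k$ lies in $\wH_\xi$ if and only if $f_k\in H_{\xi-k}$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:main}}]
(1) Regard $P$ as a measure on $\R^d$, identifying $\T^d$ with $[0,1)^d$ when $G=\Z^d$. Then $V^t=\int e(t\cdot a)\,dP(a)$ is an extension of $U$, and
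\begin{equation}\label{e:norm}
\|V^tf-e(\xi\cdot t)f\|^2=\int|e(t\cdot(a-\xi))-1|^2\,d\langle P(a)f,f\rangle .
\end{equation}
The integrand vanishes for all $t$ in $L$, or equivalently in a countable dense subset of $L$, exactly when $a\in\xi+L^\perp$. So $H_\xi$ is the range of $P(\xi+L^\perp)$. By \eqref{e:eig},
\[
\wH_\xi=\{0\}\iff P(\xi-k+L^\perp)=0\text{ for all }k\in\Gamma\iff\sigma_0^T(\pi(\xi+L^\perp))=0.
\]
This proves (1), since each $\xi+L^\perp$ equals $\ell+L^\perp$ for some $\ell\in L$.

(2) If $T$ is not weak mixing, then $\sigma_0^T$ has an atom. For any $L$ this atom lies in some $\pi(\ell+L^\perp)$, so $\cw_T=\emptyset$.

It remains to suppose that $L\in\ce_T\setminus\cw_T$ and to find an eigenvector of $U$. Note first that \emph{a function in $L^2(X\times Q)$ that is invariant along $L$ equals its fiber mean}, because the difference lies in $\wH_0=\{0\}$.

By \eqref{e:eig}, some $H_\xi$ contains a unit vector $f$. Fix $g\in G$. Then $U^gf\in H_\xi$ too, so
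\[
F(s)=V^sf\qquad\text{and}\qquad F'(s)=V^sU^gf
\]
both belong to $\wH_\xi$. Thus $|F|$, $|F'|$ and $F'\overline F$ are invariant along $L$. The first two depend only on $s$ and have norm $1$ on each fiber, so $|F|=|F'|=1$ almost everywhere. The third therefore has modulus $1$, and it equals its fiber mean
\[
\langle V^sU^gf,V^sf\rangle=\langle U^gf,f\rangle .
\]
Hence $|\langle U^gf,f\rangle|=1$, and $U^gf$ is a multiple of $f$ by the equality case of the Cauchy--Schwarz inequality. As $g$ was arbitrary, $f$ is an eigenvector of $U$.
\end{proof}

\subsection{Rational directions and embeddings}
The next two corollaries contain \cite[Theorem 4.13 and Corollary 4.16]{RRS}.

\begin{cor}
Let $T$ be a $\Z^d$-action, and suppose $L$ is spanned by $\Lambda=L\cap\Z^d$. Then $T$ is ergodic (weak mixing) in the direction $L$ if and only if its restriction to $\Lambda$ is ergodic (weak mixing).
\end{cor}

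\begin{proof}
The group $\Z^d/\Lambda$ is torsion free, so $\Lambda$ is a direct summand of $\Z^d$. If $a\cdot\Lambda\subseteq\Z$, then $\lambda\mapsto a\cdot\lambda$ extends to a homomorphism $\Z^d\to\Z$, so $a-k\in L^\perp$ for some $k\in\Z^d$. Thus the annihilator of $\Lambda$ in $\T^d$ is $\pi(L^\perp)$. By \eqref{e:norm} with $t\in\Lambda$, the $\Lambda$-eigenspace for the character $t\mapsto e(\xi\cdot t)$ is the range of $P(\pi(\xi+L^\perp))$. Now apply Theorem~\ref{t:main}(1).
\end{proof}

\begin{cor}\label{c:emb}
Let $T$ be the restriction to $\Z^d$ of an $\R^d$-action $\overline T$. Then $\cw_T=\cw_{\overline T}$ and $\ce_T\subseteq\ce_{\overline T}$. If $T$ is weak mixing, all four sets coincide.
\end{cor}

\begin{proof}
Use \eqref{e:eig} with $V$ the Koopman representation of $\overline T$. If $T$ is weak mixing, then so is $\overline T$, and Theorem~\ref{t:main}(2) applies to both.
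\end{proof}

\begin{example}
The equality $\ce_T=\ce_{\overline T}$ is stated in \cite[Theorem 4.15]{RRS} for all ergodic $T$, but it can fail without weak mixing. Let $\overline T^tx=x+t_1+\alpha t_2$ on $\R/\Z$, with $\alpha$ irrational, and let $L=\R\times\{0\}$. Then $T$ is ergodic and $L\in\ce_{\overline T}$. But $T^{(1,0)}$ is the identity, so $F(x,s)=e(x)$ lies in $\wH_0$ and $L\notin\ce_T$. Taking the product with a free mixing $\R^2$-action makes the example free.
\end{example}

\section{Structure and realization of $\ce_T$ and $\cw_T$}\label{s:struct}

Following \cite{RRS}, call a set $\cl$ of directions \emph{concise} if no member contains another, and call a direction \emph{subordinate} to $\cl$ if it lies in a member of $\cl$. Below, countable sets may be finite or empty.

\subsection{Structure}
The following is \cite[Theorem 5.5]{RRS}. The use of orthogonality to obtain countability goes back to \cite{PS}.

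\begin{thm}
For every $\Z^d$- or $\R^d$-action $T$ there are unique concise sets $\mathcal N\ce_T$ and $\mathcal N\cw_T$ whose subordinate directions are exactly those outside $\ce_T$ and $\cw_T$, respectively. Both sets are countable.
\end{thm}

\begin{proof}
Non-ergodicity passes to smaller directions, and dimensions are bounded. So the set of maximal non-ergodic directions is the one and only choice for $\mathcal N\ce_T$.

For $L\in\mathcal N\ce_T$, let $\Pi_L\ne0$ be the orthogonal projection of $\wH$ onto its $L$-invariant vectors. It commutes with $\wU$. If $L'$ is another member, the range of $\Pi_L\Pi_{L'}$ is therefore fixed by $L+L'$, which is an ergodic direction by maximality. So $\Pi_L\Pi_{L'}=0$. As $\wH$ is separable, $\mathcal N\ce_T$ is countable. By Theorem~\ref{t:main}(2), $\mathcal N\cw_T$ is either $\mathcal N\ce_T$ or $\{\R^d\}$.
\end{proof}

\subsection{Realization}
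The converse is \cite[Theorem 5.10]{RRS}. The direction $\R^d$ has to be excluded, since it belongs to $\cw_T$ whenever $T$ is weak mixing. We use a product of the kind introduced by Bergelson and Ward; see \cite[Examples 2.9 and 5.11]{RRS}.

\begin{thm}
Let $\cl=\{L_1,L_2,\dots\}$ be a countable concise set of directions other than $\R^d$. There is a free weak mixing $\R^d$-action $\overline T$, with weak mixing restriction $T$ to $\Z^d$, such that
$\mathcal N\ce_{\overline T}=\mathcal N\cw_{\overline T}=\mathcal N\ce_T=\mathcal N\cw_T=\cl$.
\end{thm}

\begin{proof}
Put $L_0=\{0\}$. For each $i$, take a free mixing action of the vector group $\R^d/L_i$, such as translation of a homogeneous Poisson process, and view it as an $\R^d$-action. Let $\overline T$ be the product of these actions. The factor with $i=0$ makes it free.

If $L\subseteq L_i$, then $L$ fixes the $i$th coordinate, so $L\notin\ce_{\overline T}$. If $L$ is not subordinate to $\cl$, then the countably many proper subspaces $L\cap L_i$ cannot cover $L$. Choose $v\in L$ outside all of them. The flow $r\mapsto\overline T^{rv}$ is a product of mixing flows, hence mixing, and so $L\in\cw_{\overline T}$.

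In particular $\R^d\in\cw_{\overline T}=\cw_T$, so both actions are weak mixing by Theorem~\ref{t:main}(2). Corollary~\ref{c:emb} completes the proof.
\end{proof}

\section{Two more consequences}\label{s:more}

\subsection{Strong mixing}
This is \cite[Proposition 6.6]{RRS}, whose $\R^d$ case is immediate.

\begin{prop}\label{p:mix}
If $T$ is a mixing $\Z^d$-action, then $\wU^t\to0$ weakly on $\wH$ as $t\to\infty$ in $\R^d$. Thus $T$ is mixing, and hence weak mixing, in every direction.
\end{prop}

\begin{proof}
Let $V$ be an extension of $U$ and let $f,f'\in H$. The bounded family $U^{-n}f'$ tends weakly to $0$, so its inner products tend to $0$ uniformly on the compact set $\{V^sf:s\in[0,1]^d\}$. Hence $\langle V^tf,f'\rangle=\langle V^{\{t\}}f,U^{-\lfloor t\rfloor}f'\rangle\to0$. By Lemma~\ref{l:split}, $\wU$ on $\wH$ is the orthogonal sum of the representations $e(k\cdot t)V^t$, and each of these tends weakly to $0$.
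\end{proof}

\subsection{Genericity}
Let $(X,\mu)$ be nonatomic. Give the set of $\Z^d$-actions on it the weak topology, in which $T_j\to T$ means $U_{T_j}^n\to U_T^n$ strongly for each $n$. We use the conjugacy lemma: the conjugates of any free ergodic $\Z^d$-action are dense \cite{FW}. The next result is \cite[Theorem 6.14]{RRS}; as explained there, genericity also follows from work of Ryzhikov \cite{Ryz}.

\begin{thm}
The $\Z^d$-actions that are weak mixing in every direction form a dense $G_\delta$ set.
\end{thm}

\begin{proof}
The set contains all conjugates of a Bernoulli action by Proposition~\ref{p:mix}, so it is dense. For $d=1$ it is $G_\delta$ by Halmos's theorem \cite{Hal}, so let $d\ge2$. Every point of $\T^d$ then lies in $\pi(L^\perp)$ for some line $L$. By Theorem~\ref{t:main}, an action that is ergodic along every line is thus weak mixing, and our set consists of exactly these actions.

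For $F\in\wH$, $N\in\mathbb N$ and a unit vector $v$, put
\[
q_{N,F}(T,v)=\Bigl\|\frac1N\int_0^N\wU_T^{rv}F\,dr\Bigr\|.
\]
Recall that $(\wU^t_TF)(s)=U_T^{\lfloor s+t\rfloor}F(\{s+t\})$. Translation is continuous on $L^2(\T^d;H)$, and if $t_j\to t$ then $\lfloor s+t_j\rfloor$ is eventually $\lfloor s+t\rfloor$ for almost every $s$. By dominated convergence, $\wU^t_TF$ is continuous in $(T,t)$, so $q_{N,F}$ is continuous.

By the mean ergodic theorem, $\inf_Nq_{N,F}(T,v)$ is the norm of the projection of $F$ onto the $\R v$-invariant vectors. Our set is therefore the intersection, over $m\in\mathbb N$ and a dense sequence of $F\in\wH$, of the sets
\[
\{T:\text{for every unit vector }v\text{ there is an }N\text{ with }q_{N,F}(T,v)<1/m\}.
\]
Each of these is open because the unit sphere is compact.
\end{proof}

\section{Further questions}

Lemma~\ref{l:split} holds for any unitary representation of $\Z^d$, whereas the proof of Theorem~\ref{t:main}(2) multiplies functions on the suspension. By the wall criterion, its conclusion can be stated without the suspension: if $T$ is weak mixing and $\sigma_0^T$ vanishes on the subgroup $K=\pi(L^\perp)$, then it vanishes on every coset of $K$. It would be interesting to know which other Borel subgroups $K\subseteq\T^d$ have this property.

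\end{document}
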